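\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\af}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}[1]{\langle #1\rangle}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Lusztig's conjecture for affine $\fsl_2$]{Lusztig's conjecture fails for affine $\fsl_2$ in every large characteristic}
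\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every sufficiently large prime $p$ we exhibit a restricted dominant weight of affine $\fsl_2$ whose simple module over the quantum affine algebra at a $p$th root of unity becomes reducible modulo $p$. Thus the theorem of Andersen, Jantzen and Soergel does not extend to affine Lie algebras, even in the smallest rank.
\end{abstract}

\section{Introduction}
\subsection{}
For a reductive group in characteristic $p$, Steinberg's tensor product theorem reduces the problem of finding the simple characters to restricted highest weights. Lusztig predicted that these characters agree with those of the quantum group at a $p$th root of unity \cite{Lu89}. Andersen, Jantzen and Soergel \cite{AJS} proved this for every fixed root system and all large $p$, and Fiebig \cite{Fi} gave an explicit bound. Williamson's counterexamples \cite{Wi} show that the bound must grow quickly with the rank.

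It is natural to ask for the same theorem for affine Lie algebras. It holds for the basic representations in the simply laced types. For large $p$ these remain simple both in characteristic $p$ and at a root of unity, by De Concini--Kac--Kazhdan \cite{DKK} and Chari--Jing \cite{CJ}; see also Brundan--Kleshchev \cite{BK}. Mathieu \cite{Mat96} studied the Steinberg module at the critical level. Lai \cite{La} began the study of Weyl modules of arbitrary level, and formulated with Wang a strong linkage conjecture. The $p$-centre and the Harish-Chandra centre have since been investigated in \cite{AW,JLM,ATV,DL}. Dhillon and Losev \cite{DL} expect the modular category $\mathcal O$ to be governed by a double affine Hecke category.

We show that the affine analogue of the Andersen--Jantzen--Soergel theorem is false. Let $\fg$ be of type $\widetilde A_1$. Write $L(\ld)$ for the simple module of its hyperalgebra in characteristic $p$. Write $L_\zeta(\ld)$ for the simple module of Lusztig's quantum group at a primitive $p$th root of unity $\zeta$.

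\begin{thmA}
Let $p$ be a sufficiently large prime, and let $\ep=\pm1$ satisfy $p\equiv2\ep\pmod 3$. Put
\[
\ell=\frac{2p-\ep}{3}-2,\qquad \ld=(\ell-2)\varpi_0+2\varpi_1,\qquad \mu=\ld-\af_1-(3p+6\ep)\delta .
\]
Then $L(\mu)$ is a composition factor of the reduction modulo $p$ of $L_\zeta(\ld)$. In particular,
\[
\dim L(\ld)_\mu<\dim L_\zeta(\ld)_\mu .
\]
\end{thmA}

The level $\ell$ is smaller than $p$, so every dominant weight of this level is restricted. In contrast with \cite{Wi}, the root system is fixed and all large primes are exceptional. The same failure follows for every symmetrizable Kac--Moody algebra with a subdiagram of type $\widetilde A_1$ (Corollary \ref{cor:KM}).

The proof does not compute the quantum character. Modulo $p$, the weight $\ld$ is congruent to a Kac--Wakimoto admissible weight of half-integral level. We study the part of the contravariant form on the admissible module that belongs to $L(\mu)$. A Shapovalov element shows that its quantum deformation degenerates at the roots of unity of order $p^2$. If the Main Theorem failed, this part of the form would also vanish at $\zeta$. At $q=1$ it would then have an elementary divisor divisible by $p^2$.

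We rule this out using the Sugawara operator $L_0$. The main point is that the \emph{divided Casimir operator} $(L_0^p-L_0)/p$ acts on admissible modules through the hyperalgebra. By the state-field correspondence, this amounts to the divisibility by $p$ of one vector in the vacuum module.

\subsection{}
Section 2 fixes notation and expresses admissible characters through Weyl characters of level $\ell$. Section 3 proves the Jantzen-type sum formula that we need, and Section 4 evaluates it at level $\ell$. Section 5 introduces the divided Casimir operator. In Section 6 we prove that it is integral on admissible modules and bound the elementary divisors. Section 7 constructs the quantum Shapovalov elements and proves the Main Theorem.

\section{Preliminaries}
\subsection{Weights and lattices}
Write $a(n)$, for $a\in\fsl_2$ and $n\in\ZZ$, for the loop generators of $\fg$. Thus $e_1=e(0)$, $f_1=f(0)$, $e_0=f(1)$ and $f_0=e(-1)$. Let $U$ be the Kostant--Garland form \cite{Ga} over $\ZZ_p$, with the usual subalgebras $U^\pm$. Let $U_0\subset U$ be the Kostant form of $\fsl_2$. Let $U'\subset U$ be the enveloping algebra of the Chevalley lattice of $\fg$, without divided powers. The $p$-adic valuation is denoted by $v$.

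Weights may take values in $\ZZ_p$ on the simple coroots. The level $k$ always satisfies $k+2\in\ZZ_p^\times$. When $k$ is understood we write
\[
(x,d)=(k-x+1)\varpi_0+(x-1)\varpi_1-d\delta,
\]
and call $d$ the \emph{depth}. This weight contributes $y^{x-1}t^d$ to characters. Characters of torsion modules are defined using lengths. The \emph{top} of a module is its component of least depth. A weight vector is \emph{singular} if all $e_i^{(n)}$ with $n>0$ kill it.

Let $M(\ld)$ be the Verma module over $\ZZ_p$, and write $\ch M(x,d)=y^xt^d/R$. Let $L(\ld)$ be its simple quotient, which is defined over $\FF_p$. The coefficients of $\ch M(\nu)$ and $\ch L(\nu)$ in the expansions of a character $X$ are denoted by $(X:M(\nu))$ and $[X:L(\nu)]$.

Let $\Ld=\Ld(\ld)$ be the quotient of $M(\ld)$ by the radical of the contravariant form, and let $\Ld^*$ be the dual lattice. Put
\[
\bar\Ld=\Ld/p\Ld,\qquad C=C(\ld)=\Ld^*/\Ld .
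\]
For dominant integral $\ld$, the module $V(\ld)=\bar\Ld(\ld)$ is the Weyl module. The Jantzen filtration consists of the images $\bar\Ld^i$ of $\Ld\cap p^i\Ld^*$. As in \cite[II.8]{Ja}, we have $\bar\Ld/\bar\Ld^1=L(\ld)$, the form $(\,,)/p$ on $\bar\Ld^1$ has radical $\bar\Ld^2$, and
\begin{equation}\label{eq:jantzen}
\ch C=\sum_{i\ge1}\ch\bar\Ld^i,\qquad \ch pC=\sum_{i\ge2}\ch\bar\Ld^i .
\end{equation}

The Sugawara operators $L_n$ are defined over $\ZZ_p$. On a singular vector of weight $(x,d)$, the operator $L_0$ acts by $(x^2-1)/4(k+2)$.

\subsection{Frobenius twists}
We write $X^{[1]}$ for the Frobenius twist of a module or a character; see \cite[35.1.9]{Lu93}. The classical arguments of Curtis and Steinberg give the following.

\begin{lem}\label{lem:steinberg}
Let $\ld$ be a restricted dominant weight.
\begin{enumerate}
\item[(a)] $V(\ld)$ is generated over $U'$ by its highest weight vector, and $L(\ld)$ is simple as a weight-graded $U'$-module.
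\item[(b)] $L(\ld+p\nu)\simeq L(\ld)\otimes L(\nu)^{[1]}$ for every weight $\nu$.
\item[(c)] Let $E$ be a highest weight $U/pU$-module with generator $v^+$. Every graded $U'$-composition factor of $E$ is obtained from one of $U'v^+$ by subtracting an element of $p\ZZ_{\ge0}\af_0+p\ZZ_{\ge0}\af_1$ from its weights.
\end{enumerate}
\end{lem}

\begin{proof}
The operators $\ad f_i^{(n)}$ preserve $U'$. In $V(\ld)$ we have $f_i^{(n)}v^+=0$ for $n\ge p$, so $U'v^+$ is $U$-stable. A proper graded $U'$-submodule of $L(\ld)$ is orthogonal to $U'v^+$, hence zero. This proves (a).

By (a), a singular vector of the tensor product in (b) lies in $v^+\otimes L(\nu)^{[1]}$. It is therefore a highest weight vector. Since the tensor product is self-dual, it is simple.

For (c), let $X$ be a graded $U'$-submodule of $E$. The spaces $\sum_{j\le n}f_i^{(pj)}X$ are $U'$-submodules, and their successive quotients are shifted quotients of $X$. Iterating this construction exhausts $E$.
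\end{proof}

\subsection{Admissible modules}
From now on $p$ is sufficiently large, and all constants in $O(1)$ are absolute. Define odd integers $u$ and $\kappa$ by
\begin{equation}\label{eq:numbers}
p=3u+2\ep,\qquad \kappa=2u+\ep,\qquad\text{so that}\qquad 2\kappa=p+u,\quad 2p=3\kappa+\ep .
\end{equation}
We use the two levels
\[
\ell=\kappa-2,\qquad \tilde\ell=\tfrac u2-2=\ell-\tfrac p2 .
\]
The symbols $V(x,d)$ and $L(x,d)$ refer to level $\ell$. The symbols $\widetilde\Ld(x,d)$ and $\tL(x,d)$ refer to level $\tilde\ell$. For $x\in\ZZ$ put
\[
\chi(x,d)=R^{-1}\sum_{j\in\ZZ}\bigl(y^{x+2\kappa j}-y^{-x-2\kappa j}\bigr)t^{d+jx+\kappa j^2}.
\]
This is $\ch V(x,d)$ if $0<x<\kappa$. In general it is zero or, up to sign, a Weyl character of level $\ell$.

We use the following facts in characteristic zero. Let $0<r<u$. By Kac and Wakimoto \cite{KW},
\begin{equation}\label{eq:KW}
\ch\widetilde\Ld(r,d)=R^{-1}\sum_{l\in\ZZ}\bigl(y^{r+2ul}-y^{-r-2ul}\bigr)t^{d+2l(r+ul)} .
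\end{equation}
The maximal submodule of the corresponding Verma module is generated by two singular vectors. They lie $r\af_1$ and $(u-r)(2\af_0+\af_1)$ below the highest weight, and each is unique up to a scalar \cite{KW,Mal}. By \cite{AM}, the simple modules with $x=r$ or $x=u/2-r$ are modules over the simple vertex algebra of level $\tilde\ell$.

Let $\beta_0$ and $\beta_1$ be the characters, in characteristic zero, of the simple modules of highest weights $-\frac12\varpi_0$ and $\varpi_1-\frac32\varpi_0$. They are the two halves of the oscillator representation:
\[
\beta_0\pm t^{1/2}\beta_1=\prod_{n\ge1}(1\mp yt^{n-1/2})^{-1}(1\mp y^{-1}t^{n-1/2})^{-1}.
\]
For large $p$, the simple modules in characteristic $p$ have the same characters up to depth $3$, since only finitely many fixed Gram matrices are involved. By Lemma \ref{lem:steinberg}(b), for $0<b<\kappa$ and in depths less than $d+4p$,
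\begin{equation}\label{eq:evenodd}
\ch\tL(b,d)=\ch L(b,d)\,\beta_0^{[1]},\qquad \ch\tL(b+p,d)=\ch L(b,d)\,\beta_1^{[1]} .
\end{equation}
We call these simple modules \emph{even} and \emph{odd} respectively. Define a virtual character of level $\ell$ by
\[
X(r,d)=\prod_{n\ge1}(1-t^{pn})^{-1}\sum_{l\in\ZZ}\chi\bigl(r+2ul,\ d+2l(r+ul)\bigr).
\]

\begin{lem}\label{lem:factor}
For $0<r<u$ we have
\[
\ch\widetilde\Ld(r,d)=X(r,d)\,\beta_0^{[1]}+X(u-r,d+\kappa-r)\,\beta_1^{[1]} .
\]
Hence every composition factor of $\widetilde\Ld(r,d)/p$ of depth $d'<d+4p$ is even or odd. The factor $\tL(b,d')$ has multiplicity $[X(r,d):L(b,d')]$, and $\tL(b+p,d')$ has multiplicity $[X(u-r,d+\kappa-r):L(b,d')]$.
\end{lem}

\begin{proof}
Allowing fractional shifts of depth, put $A_r=\ch\widetilde\Ld(r,r^2/2u)$ and $X_r=X(r,r^2/2u)$. By \eqref{eq:KW} and the Jacobi triple product identity,
\begin{align*}
A_r-A_{u-r}&=R^{-1}\sum_{i}\bigl(y^{r+ui}-y^{-r-ui}\bigr)t^{(r+ui)^2/2u},\\
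\bigl(\beta_0^{[1]}-t^{p/2}\beta_1^{[1]}\bigr)^{-1}&=\prod_{n\ge1}(1-t^{pn})^{-1}\sum_j y^{pj}t^{pj^2/2}.
\end{align*}
Multiply these series, replacing $j$ by $-j$ in the terms with a minus sign. Since $p+u=2\kappa$, the terms with $i=j+2l$ give $X_r$, and those with $i=j-2l-1$ give $-X_{u-r}$. Thus
\[
A_r-A_{u-r}=(X_r-X_{u-r})\bigl(\beta_0^{[1]}-t^{p/2}\beta_1^{[1]}\bigr).
\]
Separating even and odd powers of $y$ gives the formula. The computation also shows that $X(r,d)$ has no terms of depth less than $d$. The multiplicities now follow from \eqref{eq:evenodd}.
\end{proof}

\section{A sum formula}
This section adapts Jantzen's sum formula \cite[II.8]{Ja}. The use of Euler characteristics of torsion groups follows Andersen and Kulkarni \cite{AK}.

\subsection{Euler characteristics}
If $\ld'-\nu=n\gamma$ with $n\ge1$ and $\gamma$ a positive real root, put
\[
c(\ld',\nu)=v(n')-v(n),\qquad n'=\g{\nu+\rho,\gamma^\vee}+n .
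\]
Otherwise put $c(\ld',\nu)=0$. If $\ld'=(x',d')$ and $\nu=(x,d)$, then
\begin{equation}\label{eq:nn}
nn'=(k+2)(d-d')-(x^2-x'^2)/4 .
\end{equation}
This is half the difference of the Casimir eigenvalues of $\ld'$ and $\nu$.

If $M(\ld')\otimes\QQ_p$ is simple, the Kac--Kazhdan determinant \cite{KK} gives
\begin{equation}\label{eq:KK}
(C(\ld'):M(\nu))=c(\ld',\nu).
\end{equation}
The constant in the determinant is read off from its leading term in Garland's basis \cite{Ga}. A real root contributes the factors $n'/n$. The imaginary roots contribute powers of the unit $2(k+2)$, because the Hall inner product on integral symmetric functions is unimodular.

\begin{prop}\label{prop:euler}
Let $\Ld=\Ld(\ld)$, and suppose that $\ld$ and $\nu$ have different Casimir eigenvalues. Then
\[
(C(\ld):M(\nu))=\sum_{\ld'}(\Ld:M(\ld'))\,c(\ld',\nu)-2\,\mathsf t(\Ld),
\]
where $\mathsf t(X)=\sum_i(-1)^i\operatorname{length}\Tor_i^{U^-}(\ZZ_p,X)_\nu$.
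\end{prop}

\begin{proof}
Consider $U$-modules $X$ with finitely generated weight spaces and weights bounded above, such that the Casimir operator acts on $X\otimes\QQ_p$ by the eigenvalue of $\ld$. Define $\mathsf e(X)$ like $\mathsf t(X)$, using $\Ext^i_{U^+}(\ZZ_p,X)_\nu$. These groups are computed by finite bar complexes. They have finite length, since the Casimir operator forces them to vanish over $\QQ_p$.

Both $\mathsf e$ and $\mathsf t$ are additive, and both equal $(X:M(\nu))$ when $X$ is torsion. So $\mathsf e-\mathsf t$ depends only on the character of $X\otimes\QQ_p$. For a lattice $X$ with contravariant dual $X^\vee$, duality of the bar complexes gives $\mathsf e(X^\vee)=-\mathsf t(X)$.

For a Verma module in this class we have $\mathsf t(M(\ld'))=0$. If it is simple over $\QQ_p$, then \eqref{eq:KK} gives $\mathsf e(M(\ld'))=-c(\ld',\nu)$. Both sides are unchanged when $\ld'$ and $\nu$ are translated by the same $p$-adically small weight, so the equality holds in general. Finally,
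\[
(C(\ld):M(\nu))=\mathsf e(\Ld^*)-\mathsf e(\Ld)=-(\mathsf e-\mathsf t)(\Ld)-2\,\mathsf t(\Ld).\qedhere
\]
\end{proof}

\subsection{Weyl modules}
\begin{lem}\label{lem:vanish}
If $\nu<\ld$ are dominant integral weights, then $\Tor^{U^-}_i(\ZZ_p,\Ld(\ld))_\nu=0$ for all $i$.
\end{lem}

\begin{proof}
By Nakayama's lemma we may work over $K=\overline{\FF}_p$. Let $N$ be the pro-unipotent group whose coordinate ring is the graded dual of $U^-\otimes K$. We must show that $H^\bullet(N,V(\ld)^*)$ has no weight $-\nu$, where $V(\ld)^*$ is the graded linear dual.

We use the following facts about the thick flag manifold $\mathbb X$; see \cite[\S1]{Ka}.
\begin{itemize}
\item $\mathbb X$ is the union of $N$-orbits $\mathbb O^w$ of codimension $l(w)$, indexed by the Weyl group, and $H^0(\mathbb X,\mathcal O(\ld))=V(\ld)^*$.
\item The open chart $w\mathbb O^e$ is $\mathbb A^{l(w)}\times\mathbb O^w$. A finite-dimensional Schubert variety $X_\tau$ meets it in $\mathbb A^{l(w)}\times(\mathbb O^w\cap X_\tau)$.
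\item The union of the $X_\tau$ is Zariski dense, and $H^{>0}(X_\tau,\mathcal O(\ld))=0$ by Mathieu's theorem \cite{Mat88}.
\end{itemize}

Form the Cousin complex \cite{Ke} of $\mathcal O(\ld)$ for this stratification. Its term in degree $i$ is the sum over $l(w)=i$ of
\[
\mathcal K_w=H^{i}_{\{0\}}(\mathbb A^{i},\mathcal O)\otimes K[\mathbb O^w]\otimes K_{-w\ld}.
\]
Each weight space of the whole complex is finite-dimensional. The Cousin complex of $X_\tau$ is obtained by replacing $\mathbb O^w$ with $\mathbb O^w\cap X_\tau$, and it computes $H^\bullet(X_\tau,\mathcal O(\ld))$. By density, restriction from the first complex to the second is an isomorphism in any given weight once $\tau$ is large. So the first complex is a resolution of $V(\ld)^*$ by $N$-modules.

Put $I_w=\Phi^+\cap w\Phi^-$. The stabilizer in $N$ of the base point of $\mathbb O^w$ has roots $-I_w$. Filtering by order of pole, $\mathcal K_w$ is filtered by modules induced from this stabilizer. The inducing modules have weights in $-w\ld+\ZZ_{\ge0}I_w$. By Shapiro's lemma, the weights of $H^\bullet(N,\mathcal K_w)$ lie in the same set. If $-\nu$ were among them, we would have $\nu\ge w^{-1}\nu\ge\ld$, a contradiction.
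\end{proof}

For $a\not\equiv0\pmod\kappa$, put $\sgn_a(x)=\pm1$ if $x\equiv\pm a\pmod\kappa$, and $\sgn_a(x)=0$ otherwise. Define the \emph{distance} $N$ from $(a,d)$ to $(b,d')$ at level $\ell$ by
\[
pN=\kappa(d'-d)-(b^2-a^2)/4 .
\]

\begin{cor}\label{cor:sum}
Let $0<a,b<\kappa$ with $a\equiv b\pmod 2$. The coefficient of $\chi(b,d')$ in $\ch C(a,d)$ vanishes unless $N$ is a positive integer. For such $N<p^2$ it equals
\[
(1+v(N))\sum_{\substack{n,m\ge1\\ nm=N}}\sgn_a(pm+n)\sgn_b(pm-n).
\]
\end{cor}

\begin{proof}
The module $C(a,d)$ is integrable, so the coefficient is $(C(a,d):M(\nu))$ with $\nu=(b,d')$. Apply Proposition \ref{prop:euler} and Lemma \ref{lem:vanish}.

For a positive root $\gamma=\eta\af_1+j\delta$ with $\eta=\pm1$, we have $n'-n=\eta b+j\kappa$. The first coordinate of $\nu+n\gamma$ is congruent to $\eta(n+n')$ modulo $\kappa$. By \eqref{eq:nn} and the Weyl--Kac formula, the coefficient is
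\[
\sum_{nn'=pN,\ 0<n<n'}\sgn_a(n'+n)\sgn_b(n'-n)\,\bigl(v(n')-v(n)\bigr).
\]
The product of signs is antisymmetric in $n$ and $n'$. So we may instead sum over all ordered factorizations with weight $v(n')$. The terms with $v(n)=v(n')=1$ cancel, and the formula follows.
\end{proof}

\section{Weyl modules of level $\ell$}
\subsection{Labels}
For a small positive integer $s$ and an integer $H\equiv s-1\pmod2$, define
\[
\g{s,H}=\begin{cases}
\bigl(s,\ \tfrac{pH}2-\tfrac{3\ep(s^2-1)}4\bigr)&\text{if $s$ is odd},\\[3pt]
\bigl(\kappa-s,\ \tfrac{pH}2-\tfrac{3\ep(s^2-1)}4+\tfrac{\kappa-2s}4\bigr)&\text{if $s$ is even}.
\end{cases}
\]
The first coordinate is odd and is congruent to $(-1)^{s+1}s$ modulo $\kappa$. By \eqref{eq:numbers}, the distance from $\g{s,H}$ to $\g{s',H'}$ is
\begin{equation}\label{eq:dist}
N=\tfrac12\bigl(\kappa(H'-H)-\ep(s'^2-s^2)\bigr).
\end{equation}
Put $\chi\g{-s,H}=-\chi\g{s,H}$ and $\chi\g{0,H}=0$.

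After a common shift by a multiple of $\delta$, which we make from now on, the weights in the Main Theorem are
\[
\ld=\g{3,0}=(3,-6\ep),\qquad \mu=\g{1,6}=(1,3p).
\]

\begin{lem}\label{lem:stable}
Let $s\le 20$. Modulo Weyl characters at distance greater than $13\kappa/4$,
\[
\ch C\g{s,H}=\sum_{\substack{i,j\ge1,\ i\text{ odd}\\ ij\le6}}\bigl(\chi\g{s+j,H+ij}+\chi\g{s-j,H+ij}\bigr).
\]
\end{lem}

\begin{proof}
Apply Corollary \ref{cor:sum}, using $2p\equiv\ep\pmod\kappa$. The involution $(n,2m')\mapsto(m',2n)$ reverses the sign of the summand. So the terms with $m$ even cancel.

Let $m$ be odd, and put $a=(-1)^{s+1}s$. A nonzero term has $pm+n\equiv\eta a$ for some $\eta=\pm1$. Then $2n+\ep m-2\eta a$ is an odd multiple of $\kappa$. Since $nm\le13\kappa/4$, exactly one of the following holds, with $i$ odd and positive:
\begin{enumerate}
\item[(I)] $m=j$ is bounded and odd, and $2n=i\kappa+O(1)$;
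\item[(II)] $2n=j$ is bounded and even, and $m=i\kappa+O(1)$.
\end{enumerate}
In both cases $N=ij\kappa/2+O(1)$, so $ij\le6$. Each triple $(i,j,\eta)$ with $ij\le6$ gives exactly one pair $(n,m)$.

For fixed $N$, regard $\chi$ as an odd function of its first coordinate modulo $\kappa$. The pair $(n,m)$ contributes $\eta\chi(pm-n)$. This is $-\chi(a-\eta\ep j)$ in case (I) and $\chi(a-\eta j)$ in case (II). The two values of $\eta$ therefore give $\chi\g{s\pm j,H+ij}$. Here the label $H+ij$ is correct because the first coordinates determine $N$ modulo $\kappa$.

Finally, with $s'=|s\pm j|>0$, formula \eqref{eq:dist} gives
\[
6N\equiv-\ep\bigl(ij+3(s'^2-s^2)\bigr)\pmod p.
\]
This is nonzero, since $s'^2-s^2\ne-1,-2$. So $v(N)=0$.
\end{proof}

By \eqref{eq:jantzen} and induction we obtain the following.

\begin{cor}\label{cor:link}
Let $s\le5$. Apart from $L\g{s,H}$, every composition factor of $V\g{s,H}$ at distance at most $13\kappa/4$ is some $L\g{s',H'}$ with $H<H'\le H+6$ and $|s'-s|\le H'-H$. The factors with $H'=H+1$ are the $L\g{s',H+1}$ with $s'=s\pm1>0$, and each has multiplicity one.
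\end{cor}

\subsection{Multiplicities}
Put
\[
m(s,H)=[V\g{s,-H}:L\g{1,0}],\qquad \sigma(s,H)=[C\g{s,-H}:L\g{1,0}].
\]
For $H>0$ we have $m(s,H)\le\sigma(s,H)$, and the two vanish together. Also $m(s,H)=0$ if $s>H+1$. Lemma \ref{lem:stable} gives successively
\begin{equation}\label{eq:table}
\begin{gathered}
m(2,1)=1,\qquad m(1,2)=0,\qquad \sigma(3,2)=2,\\
\sigma(2,3)=m(3,2),\qquad \sigma(1,4)=m(2,3)+m(3,2).
\end{gathered}
\end{equation}

For $r=1,3$, let $\Ld_r=\widetilde\Ld\g{r,0}$. The $l$th summand of $X\g{r,0}$ lies at distance $l(r+ul)$, and $r+2ul\equiv r-\ep l\pmod\kappa$. Hence, up to distance $13\kappa/4$,
\begin{equation}\label{eq:X}
X\g{r,0}=\prod_{n\ge1}(1-t^{pn})^{-1}\sum_{|l|\le2}(-1)^l\chi\g{r+l,l^2}.
\end{equation}
Multiplication by $t^p$ raises $H$ by $2$. Lemma \ref{lem:factor} and \eqref{eq:table} now give
\begin{align}
[\bar\Ld_3:\tL(1,p)]&=m(3,2)-1,\label{eq:rho3}\\
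[\bar\Ld_1:\tL(1,2p)]&=m(1,4)-m(2,3).\label{eq:rho1}
\end{align}

\begin{lem}\label{lem:small}
Let $\ep=1$. Up to depth $10$,
\[
X(u-3,0)=\chi(u-3,0)-\chi(u+3,6)=\ch L(u-3,0).
\]
\end{lem}

\begin{proof}
Only the summands $l=0,-1$ of $X(u-3,0)$ have bounded depth. This gives the first equality.

Restriction to $\fsl_2$ shows that the composition factors of $V(u-3,0)$ of bounded depth have $x=u+O(1)$. So it suffices to check the second equality at a bounded number of weights near the highest one. Modulo $p$ we have $(u-3,\kappa)\equiv(-\frac{11}3,-\frac13)$. For large $p$, the relevant Gram matrices therefore have the same ranks as in characteristic zero at $x=-\frac{11}3$ and $k+2=-\frac13$.

At that weight the simple integral roots are $2\delta-\af_1$ and $\delta+\af_1$, with $\rho$-shifted pairings $3$ and $-4$. The block is singular of negative level, so its Verma modules form a chain with simple successive quotients \cite{Mal}. The simple character is $\ch M(x,0)-\ch M(x+6,6)$, as required.
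\end{proof}

\section{The divided Casimir operator}
\subsection{Integral vertex operators}
Let $\mathcal V$ be the universal affine vertex algebra of level $k$ over $\QQ_p$, with vacuum $\one$. Write $o(a)$ for the depth-preserving mode of $Y(a,z)$.

\begin{lem}\label{lem:modes}
Let $a\in U\one$ have depth $n$. The modes of $Y(a,z)$ are locally finite sums of elements of $U$. The mode $o(a)$ acts on the top of any module through a fixed element of $U_0$ of degree at most $n$.
\end{lem}

\begin{proof}
Let $e_+(z)$ and $e_-(z)$ be the parts of $e(z)$ containing the modes $e(j)$ with $j<0$ and $j\ge0$. Then
\begin{align*}
Y(f_0^{(m)}a,z)&=\sum_i e_+(z)^{(i)}\,Y(a,z)\,e_-(z)^{(m-i)},\\
Y(f_1^{(m)}a,z)&=(\ad f_1^{(m)})Y(a,z).
\end{align*}
The divided powers of $e_\pm(z)$ are integral because the $e(j)$ commute. On the top of a module, the first formula gives $o(f_0^{(m)}a)=o(a)e_1^{(m)}$. The lemma follows by induction.
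\end{proof}

Put $Z=L_{-2}^p\one\in U'\one$. This vector belongs to the $p$-centre of the Virasoro vertex algebra, which was studied in \cite{JLM}.

\begin{lem}\label{lem:Z}\leavevmode
\begin{enumerate}
\item[(a)] We have $o(Z)=L_0^p-L_0+pP$, where $P$ is a locally finite integral combination of products of at most $p$ Virasoro operators.
\item[(b)] $Z$ is singular modulo $pU\one$, and $(Z,Z)\in p^2\ZZ_p$.
\item[(c)] For $w\in U'$, the number $(Z,w\one)/p$ is integral, and its residue depends only on $w$ and on $k$ modulo $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Split $L(z)=L_+(z)+L_-(z)$ with $L_-(z)=\sum_{n\ge-1}L_nz^{-n-2}$. Modulo $p$ we have $Y(Z,z)=L_+(z)^p+L_-(z)^p$, and only the second term contributes to $o(Z)$.

View $L_n$ as the vector field $-w^{n+1}\partial_w$. Then $L_-(z)=-(z-w)^{-1}\partial_w$. Its restricted $p$th power is zero, since that derivation kills $(z-w)^2$. The map $a\mapsto a^p-a^{[p]}$ is $p$-semilinear. So the coefficient of $z^{-2p}$ in $L_-(z)^p$ is $L_0^p-L_0$.

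(b) and (c). Since $[L_n,a(j)]=-j\,a(j+n)$, the operators $(\ad L_{\pm2})^p$ are, modulo $p$, derivations of $U'$ that vanish on the generators. Hence $(\ad L_2)^pw=pw'$ with $w'\in U'$ independent of $k$. This proves (c).

It also shows that $e_0^{(n)}Z\in pU'\one$ for $0<n<p$. The vector $e_0^{(p)}Z$ lies in $U'\one$, so by its weight it is a multiple of $f(-1)^p\one\in pU\one$. The vectors $e_0^{(n)}Z$ for $n>p$ and $e_1^{(n)}Z$ for $n>0$ are zero. Finally, if $c\in\ZZ_p$ is the central charge, then
\[
(Z,Z)=p!\prod_{j=0}^{p-1}(c/2+4j)\in p^2\ZZ_p.\qedhere
\]
\end{proof}

\subsection{Linkage modulo $p^2$}
Put $\psi(h)=(h^p-h)/p$. Then
\begin{equation}\label{eq:psi}
\psi(h+pc)\equiv\psi(h)-c\pmod p .
\end{equation}
So $h$ and $\psi(h)$ modulo $p$ together determine $h$ modulo $p^2$.

\begin{prop}\label{prop:D}
Suppose that the image of $Z$ in $\Ld(k\varpi_0)$ is divisible by $p$. Then there is $D\in U_0$, of weight zero and degree at most $2p$, with the following property. If $\Ld(\nu)\otimes\QQ_p$ is a module over the simple vertex algebra of level $k$, then $D$ acts as $\psi(L_0)$ on the top of every subquotient of $\Ld(\nu)^*$.
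\end{prop}

Here $\psi(L_0)$ denotes the scalar by which this operator acts on the relevant depth of $\Ld(\nu)\otimes\QQ_p$.

\begin{proof}
Lift $Z/p$ to a weight vector $a\in U\one$. By Lemma \ref{lem:Z}(a), we have $o(a)-P=\psi(L_0)$ on every module over the simple vertex algebra. Now apply Lemma \ref{lem:modes}, noting that $P$ acts on tops by a polynomial of degree at most $p$ in the Casimir element of $\fsl_2$.
\end{proof}

\begin{cor}\label{cor:Znonzero}
The image of $Z$ in the Weyl module $V(1,0)$ of level $\ell$ is nonzero.
\end{cor}

\begin{proof}
Suppose it is zero. Apply Proposition \ref{prop:D} to $L\g{2,1}$, which is a subquotient of both $V\g{1,0}$ and $V\g{2,1}$. The two eigenvalues of $L_0$ must agree modulo $p^2$. But they differ by $pN/\kappa$, where $N=(\kappa-3\ep)/2$ is prime to $p$.
\end{proof}

\section{Admissible modules modulo $p$}
In this section the level is $\tilde\ell$, and $C=\Ld_3^*/\Ld_3$. Put $\Delta(x)=(x^2-1)/2u$. On the depth $d$ part of $\Ld_3$, the operator $L_0$ acts by
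\begin{equation}\label{eq:L0}
h(d)=\Delta(3)+d+6\ep=d+\frac{2\ep p}{u}=d-3p+\frac{p^2}{u}.
\end{equation}

\subsection{Splitting off a vacuum factor}
Let $d\in\{p,3p\}$. Call a weight of depth $d'\le d$ \emph{harmless} if it has one of the following forms:
\begin{enumerate}
\item[(i)] $(b+p,d')$ with $b$ even, $0<b<\kappa$ and $b\ne u-1$;
\item[(ii)] $(s,d')$ with $s\in\{3,5\}$ and $d-d'\le18$.
\end{enumerate}

\begin{lem}\label{lem:noext}
Let $E$ be a subquotient of $\Ld_3^*$ that is killed by $p$ and generated by a singular vector $v^+$ of harmless weight $\nu$. Then the part of the radical of $E$ in depths at most $d$ cannot be a line of weight $(1,d)$.
\end{lem}

\begin{proof}
Suppose it is such a line, spanned by $\xi$. Then $a(n)\xi=0$ for $n\ge0$, and $U_0$ acts trivially on $\xi$.

In case (ii), $E$ is a quotient of $V(s,d')$ as a $U'$-module in the relevant depths. There $V(s,d')$ has zero radical by Corollary \ref{cor:link}, a contradiction.

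Consider case (i). Let $\Theta\subset U'\one/p$ be the $\fsl_2$-module generated by $e(-1)^{\ell+1}\one$ and $f(-1)^{\ell+1}\one$. It is killed by all $a(n)$ with $n>0$, since $\tilde\ell\equiv\ell\pmod p$. As a $U'$-module, $\tL(\nu)$ is a sum of shifted copies of $L(b,d')$. So the fields of $\Theta$ vanish on $\tL(\nu)$.

Let $\theta\in\Theta$, and let $w\in E$ be homogeneous of depth at most $d$. The part of $Y(\theta,1)w$ in depths at most $d$ is a multiple $\{\theta,w\}\xi$. We have $\{\theta,\xi\}=0$, so this pairing factors through $\tL(\nu)$. The commutator formula gives
\[
\{\theta,a(-n)w\}=-\{a(0)\theta,w\}\qquad(n\ge0),
\]
whenever $a(-n)w$ has depth at most $d$. Thus the pairing is determined on the tops of the copies of $L(b,d')$, where it is $\fsl_2$-invariant. These tops are simple of dimension $b$. On the other hand, $\Theta$ is generated by a highest and a lowest weight vector, of weights $\pm(2\ell+2)\equiv\pm(u-2)$ modulo $p$. Since $b\ne u-1$, the pairing vanishes. It follows that all modes of fields in $U'\Theta$ vanish between depths at most $d$.

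Put $\mathsf E=o(e(-1)^{(p)}\one)$ and $\mathsf F=o(f(-1)^{(p)}\one)$. For $n\ge0$, the vector $a(n)e(-1)^{(p)}\one$ lies modulo $p$ in $U'e(-1)^{p-2}\one\subset U'\Theta$. The same holds for $f$. So $\mathsf E$ and $\mathsf F$ commute with all $a(n)$ between depths at most $d$. Now
\[
\mathsf E\mathsf F\,v^+=\binom{b-1+p}{p}v^+=v^+,\qquad \mathsf E\mathsf F\,\xi=0 .
\]
Hence $\xi\notin U'v^+$, and $U'v^+$ agrees with a shift of $L(b,d')$ in depths at most $d$. By Lemma \ref{lem:steinberg}(c), every $U'$-composition factor of $E$ of depth at most $d$ has $x\equiv b\pmod p$. The singular vector $\xi$ has $x=1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:split}
Suppose that every composition factor of $C$ of depth at most $d$, other than $\tL(1,d)$, has harmless highest weight. Let $C_0\subset C$ be the group of singular vectors of weight $(1,d)$. If $pC_0=0$, then $[pC:\tL(1,d)]=0$.
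\end{lem}

\begin{proof}
Let $C'$ be the submodule generated by the components of depth less than $d$. We claim that $[C':\tL(1,d)]=0$.

If not, $\tL(1,d)$ occurs in a subquotient $E$ that is killed by $p$ and generated by a singular vector of depth less than $d$. Choose $E$ of least dimension in depths at most $d$. Its radical vanishes in depths less than $d$. Otherwise a singular vector there would generate a submodule $E'$, and either $E'$ or $E/E'$ would be a smaller choice.

The depth $d$ part of the radical is therefore its top. Harmless weights have $x\not\equiv\pm1\pmod p$. So the Casimir element of $\fsl_2$ splits off the trivial $U_0$-factors of this top. By minimality, the top is a single line of weight $(1,d)$. This contradicts Lemma \ref{lem:noext} and proves the claim.

The module $C$ is self-dual under its $\QQ_p/\ZZ_p$-valued form. So $(C')^\perp\simeq(C/C')^\vee$ contains all the factors $\tL(1,d)$ of $C$ and vanishes in depths less than $d$. Splitting its depth $d$ part in the same way shows that $C_0$ has length $[C:\tL(1,d)]$. If $pC_0=0$, all these factors lie in the kernel of multiplication by $p$.
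\end{proof}

\subsection{Integrality of the divided Casimir operator}
\begin{prop}\label{prop:m32}
We have $m(3,2)=1$.
\end{prop}

\begin{proof}
Otherwise $m(3,2)=2$ by \eqref{eq:table}, and $\tL(1,p)$ occurs once in $\bar\Ld_3$ by \eqref{eq:rho3}. We compute $(C:M(1,p))$ in two ways.

Consider the other composition factors of $C$ of depth at most $p$. By \eqref{eq:X} and Corollary \ref{cor:link}, the even ones are among $\tL\g{3,2}$ and $\tL\g{5,2}$, and so are harmless. The odd ones come from $X(u-3,\kappa-3-6\ep)$. An odd factor with $b=u-1$ and depth $d'$ would satisfy $h(d')\equiv\Delta(u-1)\pmod p$, so $d'=\kappa-1$. This depth is too small if $\ep=-1$, and it is excluded by Lemma \ref{lem:small} if $\ep=1$.

So Lemma \ref{lem:split} applies with $d=p$. The operator $L_0$ acts on $C_0$ both by $0$ and by $h(p)=p(u+2\ep)/u$. Hence $pC_0=0$, and \eqref{eq:jantzen} gives $[C:\tL(1,p)]=1$.

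The other even factors contribute nothing to $(C:M(1,p))$, by Corollary \ref{cor:link}. The odd part of $\ch C$ has the form $X'\beta_1^{[1]}$, where $X'$ is a combination of Weyl characters of depth at least $\kappa-3-6\ep$. It contributes
\[
(X':M(1+p,p))+(X':M(1-p,p)).
\]
At level $\ell$, these two weights are conjugate under the dot action to $(u-1,\kappa-1)$ and $(u+1,\kappa+1)$. If $\ep=-1$, their depths are too small. If $\ep=1$, both coefficients vanish by Lemma \ref{lem:small}. Therefore $(C:M(1,p))=1$.

On the other hand, Proposition \ref{prop:euler} computes this number modulo $2$. By \eqref{eq:KW} and \eqref{eq:nn}, we must sum $v(n')-v(n)$ over the $n\ge1$ and the positive roots $\eta\af_1+j\delta$ such that
\[
1+2\eta n\equiv\pm3\pmod{2u},\qquad 2nn'=p(u+2\ep),\qquad n'=n+\eta+ju/2 .
\]
Since $n<n'$, we have $n<p$. So each solution contributes $1$, and $n$ divides $u+2\ep$. Also $\eta n\equiv1$ or $-2$ modulo $u$. There are exactly two solutions:
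\[
(n,\eta,j)=(1,\,1,\,p+6\ep),\qquad (u+2\ep,\,-\ep,\,1).
\]
Thus $(C:M(1,p))$ is even, a contradiction.
\end{proof}

\begin{prop}\label{prop:Zzero}
The image of $Z$ in $\Ld_1$ is divisible by $p$.
\end{prop}

\begin{proof}
By \eqref{eq:table} and Proposition \ref{prop:m32}, we have $m(2,3)=1$ and $\sigma(1,4)=2$. By \eqref{eq:rho1},
\begin{equation}\label{eq:le1}
[\bar\Ld_1:\tL(1,2p)]=m(1,4)-1\le1 .
\end{equation}

The image $\bar Z\in\bar\Ld_1^1$ is singular. So pairing with it under $(\,,)/p$ defines a homomorphism from $\bar\Ld_1^1$ to the dual Verma module of weight $(1,2p)$. This homomorphism kills $\bar Z$ by Lemma \ref{lem:Z}(b). If it were nonzero, $\tL(1,2p)$ would occur in both its kernel and its image, contrary to \eqref{eq:le1}. So it is zero.

Let $w\in U'$ kill the highest weight vector of $L(1,0)$. By Lemma \ref{lem:steinberg}(b), it also kills that of $\tL(1,0)$. We have just shown that $(Z,w\one)\in p^2\ZZ_p$ at level $\tilde\ell$. By Lemma \ref{lem:Z}(c), the same holds at level $\ell$.

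By Lemma \ref{lem:steinberg}(a), the vectors $w\one$ exhaust $V(1,0)^1$. So the image of $Z$ lies in $V(1,0)^2$. It is singular, and it is nonzero by Corollary \ref{cor:Znonzero}. Hence $m(1,4)\le\sigma(1,4)-1=1$. Now \eqref{eq:le1} shows that $\tL(1,2p)$ does not occur in $\bar\Ld_1$, so $\bar Z=0$.
\end{proof}

\subsection{Composition factors and elementary divisors}
Proposition \ref{prop:D} now applies at level $\tilde\ell$. Fix the resulting element $D$.

\begin{lem}\label{lem:modp2}
Let $\tL(x,d)$ be a composition factor of $\bar\Ld_3$, and let $0<s<u$. Then, modulo $p^2$,
\[
h(d)\equiv\begin{cases}
\Delta(s)&\text{if }x=s,\\
\Delta(s)+(\kappa-2s)/4&\text{if }x=\kappa-s,\\
\kappa-1&\text{if }x=u-1+p.
\end{cases}
\]
\end{lem}

\begin{proof}
The congruences hold modulo $p$, since $h(d)\equiv\Delta(x)$. By \eqref{eq:psi}, it remains to find the scalar by which $D$ acts modulo $p$ on a singular vector with first coordinate $x$. For $x=s$, use the top of $\widetilde\Ld(s,0)$. For $x=u-1+p$, use the factor $\tL(u-1+p,\kappa-1)$ of $\bar\Ld_1$ given by Lemma \ref{lem:factor}.

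For the remaining case, let $S_a$ be the simple $U_0/p$-module of dimension $a\le p$. Since $D$ has degree at most $2p$, it acts on modules $S_a\otimes Y^{[1]}$ through an element
\[
D_a\in\operatorname{End}(S_a)\otimes U(\fsl_2)_{\le2}
\]
that does not depend on $Y$. Its degree two symbol is $1\otimes D'$, with $D'$ independent of $a$. Let $\Omega$ be the Casimir element acting by $j(j+2)$ in highest weight $j$.

Take $a=\kappa-s$. The top of $\tL(u/2-s,0)$ is $S_a\otimes Y^{[1]}$, where $Y$ is simple of highest weight $-\frac12$. On it $D$ acts by the scalar $\psi(\Delta(u/2-s))$. The elements of degree at most two that annihilate $Y$ are the multiples of $\Omega+\frac34$, since $1$, $e$ and $e^2$ act nontrivially on $Y$. Therefore
\[
D_{\kappa-s}=\psi(\Delta(u/2-s))+c\,(\Omega+\tfrac34)
\]
for some $c\in\FF_p$, and $D'$ is the symbol of $c\,\Omega$.

To find $c$, take $a=1$. The element $D$ kills the vacuum, so $D_1-c\,\Omega\in\fsl_2$. By Lemma \ref{lem:factor}, $\widetilde\Ld(u-1,0)/p$ has a factor with top $S_2^{[1]}$, at a depth where $L_0=p/2$. Taking the trace on $S_2$ gives $3c=\psi(p/2)=-\frac12$.

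Finally, take $Y$ trivial. Then $D$ acts on $S_{\kappa-s}$ by
\[
\psi(\Delta(u/2-s))-\tfrac18=\psi\bigl(\Delta(u/2-s)+\tfrac p8\bigr)=\psi\bigl(\Delta(s)+\tfrac{\kappa-2s}4\bigr).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:adm}\leavevmode
\begin{enumerate}
\item[(a)] Every even composition factor of $\bar\Ld_3$ of depth at most $3p$ is $\tL(3,-6\ep)$ or $\tL(1,3p)$.
\item[(b)] We have $[pC:\tL(1,3p)]=0$.
\end{enumerate}
\end{thm}

\begin{proof}
An even factor of depth at most $3p$ lies at distance at most $3\kappa+O(1)$ from $\g{3,0}$. By \eqref{eq:X} and Corollary \ref{cor:link}, it is $\tL\g{s,H}$ with $0\le H\le6$ and $s\le9$. For either parity of $s$, Lemma \ref{lem:modp2} and \eqref{eq:L0} give
\[
\frac{p}{4u}\bigl(2uH-\ep(s^2-9)\bigr)\equiv0\pmod{p^2}.
\]
Since $3u\equiv-2\ep\pmod p$, this forces $4H+3(s^2-9)=0$. So $(s,H)$ is $(3,0)$ or $(1,6)$, which proves (a).

An odd factor with $b=u-1$ and depth $d$ would satisfy $d\equiv3p+\kappa-1\pmod{p^2}$. This is impossible for $0<d\le3p$. So Lemma \ref{lem:split} applies with $d=3p$. The algebra $U_0$ acts trivially on $C_0$, so $D$ acts there as it does on the vacuum, by $0$. By Proposition \ref{prop:D} it also acts by $\psi(p^2/u)$, which has valuation one. Hence $pC_0=0$, and (b) follows.
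\end{proof}

\section{Quantum Shapovalov elements and the Main Theorem}
\subsection{Shapovalov elements}
We use Lusztig's integral form, with generators $E_i^{(n)}$ and $F_i^{(n)}$, over the ring $A=\ZZ_p[[q-1]]$. The powers $q^a$ and the Gaussian binomial coefficients extend continuously to $a\in\ZZ_p$. So Verma modules over $A$ and their contravariant forms are defined for $p$-adic weights.

Let $\tilde\ld=(3,-6\ep)$ and $\tilde\mu=(1,3p)$ at level $\tilde\ell$. Put $n=3p+6\ep$, so that
\[
\tilde\ld-\tilde\mu=\af_1+n\delta,\qquad nu=p^2-4 .
\]
Let $\varphi$ be the linear form on the $\tilde\mu$-weight space of the Verma module that takes the coefficient of the word $(F_1F_0)^nF_1$. It is well defined, because every word in the Serre relations contains $F_0^2$ or $F_1^2$.

\begin{lem}\label{lem:shap}
Consider the quantum Verma module of highest weight $\tilde\ld$.
\begin{enumerate}
\item[(a)] Over the fraction field of $A$, the radical of the contravariant form has the same character as at $q=1$, and $\varphi$ vanishes on it.
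\item[(b)] At a root of unity $\zeta'$ of order $p^2$, there is a singular vector $\theta$ of weight $\tilde\mu$ with $\varphi(\theta)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Shapovalov's recursion (compare \cite[\S3]{La}) in the form given by Malikov, Feigin and Fuchs \cite{MFF}.

Let $F=F_i$. Suppose that $\g{\nu+\rho,\af_i^\vee}=-c$ for an integer $c\ge0$. Suppose also that $gv^+$ is singular in the Verma module of weight $s_i\cdot\nu$ over $\QQ(q)$, where $g$ has weight $-\beta$ and $b=-\g{\beta,\af_i^\vee}>0$. Then $F^{c+b}gv^+$ is singular and has negative weight for the $i$th copy of $\fsl_2$. So it vanishes in the quotient by the submodule generated by $F^cv^+$, on which $F$ is locally nilpotent. Hence $F^{c+b}gF^{-c}$ lies in $U_q^-$, and it gives a singular vector in the Verma module of weight $\nu$.

By the Serre relation, conjugation by $F$ is diagonalizable on the localization $U_q^-[F^{-1}]$. On elements of degree $m$ in the other generator, its eigenvalues are among the $q^{2j}$ with $|j|\le m$. So $F^{c+b}gF^{-c}$ is a Laurent polynomial in $q^c$, and it is nonzero for every nonzero value of $q^c$. Its coefficients lie in $U_q^-$. Singularity is a polynomial identity in $q^c$, so it persists for nonintegral $c$.

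(a) Take $F=F_0$, $g=F_1^{u-3}$ and $c=3-u/2$. We get a singular vector of weight $\tilde\ld-(u-3)(2\af_0+\af_1)$. After rescaling, it has a nonzero specialization at $q=1$. Together with $F_1^3v^+$ it generates a submodule of the generic radical. By \S2.3 and semicontinuity, this submodule is at least as large as the radical at $q=1$. The latter is at least as large as the generic radical, so all three have the same character. The two generators have weights that no alternating word has, so $\varphi$ kills the submodule.

(b) Let $G_0,\dots,G_n$ alternate between $F_0$ and $F_1$, with $G_n=F_1$. For integers $c\ge1$ define
\[
\theta_0=G_0,\qquad \theta_j=G_j^{\,1+jc}\,\theta_{j-1}\,G_j^{\,1-jc}.
\]
By the recursion, $\theta_nv^+$ is singular when the highest weight has level $c-2$ and $x=1-nc$.

Let $\mathcal R$ be the local ring of $\QQ[q]$ at $\zeta'$. We claim that each $\theta_j$ is a Laurent polynomial in $q^c$ with coefficients in $U^-_{\mathcal R}$. Assume this for $\theta_{j-1}$. Lagrange interpolation in the eigenvalues of conjugation by $G_j$ proves it for $\theta_jG_j^{2n}$. Here the denominators are units because $2n<p^2$. All degrees involved are less than $p^2$, and in those degrees the divided powers are unit multiples of ordinary powers. So $U^-_{\mathcal R}G_j^{2n}$ is spanned there by a subset of the canonical basis \cite[14.3.2]{Lu93}. It is therefore saturated, and the claim follows.

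Specialize $q=\zeta'$ and $q^c=\zeta'^{\,u/2}$. Since $1-nu/2\equiv3\pmod{p^2}$, we obtain a singular vector $\theta$ for the highest weight $\tilde\ld$.

We evaluate $\varphi(\theta)$ by a projection of the kind used in \cite{FW}. The operators
\[
F_1w_j=w_{j-1},\qquad F_0w_j=\gamma(j)w_{j+1},\qquad \gamma(j)=[j+1][j-1],
\]
satisfy the Serre relations. They are invertible when $q^j$ is an indeterminate. Apply the monomial defining $\theta_n$ to $w_j$. The $i$th power of $F_0$, counted from the right, moves the index from $j-1+(n+1-i)c$ to $j+ic$. The resulting factors telescope, giving
\[
\theta_nw_j=\prod_{i=1}^n\gamma(j-1+ic)\;w_{j-1}.
\]
Now set $j=1$. Since $\gamma(\pm1)=0$ and $\gamma(0)=-1$, only the alternating word contributes. Thus
\[
\varphi(\theta)=(-1)^n\prod_{i=1}^n\,[\tfrac{iu}2+1]\,[\tfrac{iu}2-1].
\]
This is nonzero at $\zeta'$, because $0<iu\pm2<p^2$ for $1\le i\le n$.
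\end{proof}

\subsection{Proof of the Main Theorem}\leavevmode

\emph{Step 1: a projector.} For $j\in\ZZ_p$ put $\ld_j=\ld+pj\varpi_0$ and $\mu_j=\mu+pj\varpi_0$. Then $\ld_{-1/2}=\tilde\ld$ and $\mu_{-1/2}=\tilde\mu$. Let $M_j$ be the $\mu_j$-weight space of the Verma module over $A$ of highest weight $\ld_j$. The $M_j$ are identified with one free $A$-module, on which the operators and the contravariant form depend continuously on $j$.

Let $\mathfrak b$ be the $A$-span of the weight zero products of a monomial in the $F_i^{(m)}$ with a nonempty monomial in the $E_i^{(m)}$. On a given weight space it acts as an ideal in the algebra of weight zero operators, and it kills singular vectors. For $\tilde\mu<\nu\le\tilde\ld$, the space $\tL(\nu)_{\tilde\mu}$ is zero or a simple module over this algebra on which $\mathfrak b$ acts nontrivially. So some $b\in\mathfrak b$ acts as the identity on all these spaces. Let $b^*\in\mathfrak b$ be its adjoint, and put
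\[
\pi=\lim_{m\to\infty}\bigl((1-b^*)(1-b)\bigr)^{p^m}\in\operatorname{End}_A(M_j).
\]
For $j$ near $-\frac12$, the operator in brackets has only the eigenvalues $0$ and $1$ modulo the maximal ideal of $A$. So the limit exists and is continuous in $j$. It is a self-adjoint idempotent, and it fixes singular vectors in every specialization. Its rank on a subquotient is the multiplicity of $L(\mu_j)$ in the reduction of that subquotient.

Let $B_j(q)$ be the contravariant form on $\pi M_j$, and put $B=B_{-1/2}$.

\emph{Step 2: the reduction of $L_\zeta(\ld)$ has a factor $L(1,d)$ with $d\le3p$.} Suppose it does not. Let $j$ be a nonnegative integer. Then $L_\zeta(\ld_j)$ is a subquotient of the tensor product of $L_\zeta(\ld)$ with the quantum Frobenius twist \cite[35.1.9]{Lu93} of the integrable module of highest weight $j\varpi_0$. By Lemma \ref{lem:steinberg}(b), its reduction has no factor $L(\mu_j)$. So $B_j(\zeta)=0$ for all such $j$ near $-\frac12$. By continuity $B(\zeta)=0$. Hence
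\[
B=(1+q+\dots+q^{p-1})\,B'
\]
for a form $B'$ over $A$.

Let $\varrho$ be the generic rank of $B$. By Lemma \ref{lem:shap}(a), this is also the rank of $B(1)$. By Theorem \ref{thm:adm}(b), the group $\pi C_{\tilde\mu}$ is killed by $p$. So the nonzero elementary divisors of $B(1)=pB'(1)$ all equal $p$. Thus $B'$ has a $\varrho\times\varrho$ minor that is a unit in $A$.

It follows that the radical of $B$ is a direct summand of $\pi M_{-1/2}$, and that it specializes onto the radical of $B(\zeta')$. By Lemma \ref{lem:shap}(a), $\varphi$ therefore vanishes on the radical of $B(\zeta')$. But this radical contains the singular vector $\theta=\pi\theta$ of Lemma \ref{lem:shap}(b), and $\varphi(\theta)\ne0$. This is a contradiction.

\emph{Step 3: $d=3p$.} By Lemma \ref{lem:steinberg}(a) and Nakayama's lemma, $L_\zeta(\ld)$ is spanned by words in $F_0$ and $F_1$ applied to $v^+$. At $\zeta$, the contravariant form on these words is the same for $\ld$ and $\tilde\ld$. So, over the algebra generated by the $E_i$ and $F_i$, the module $L_\zeta(\ld)$ is a subquotient of the specialization at $\zeta$ of the generic simple module of highest weight $\tilde\ld$. That specialization has character $\ch\Ld_3$ by Lemma \ref{lem:shap}(a).

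Reducing modulo $p$ and comparing characters, we see that $L(1,d)$ is a graded $U'$-composition factor of $\bar\Ld_3$. By Lemma \ref{lem:steinberg}(b), it lies in an even factor $\tL(1,d')$ with $d'\le d\le 3p$. Theorem \ref{thm:adm}(a) gives $d'=3p$. Hence $d=3p$ and $L(1,d)=L(\mu)$. \qed

\subsection{Other Kac--Moody algebras}
\begin{cor}\label{cor:KM}
Consider a symmetrizable Kac--Moody algebra whose Cartan matrix has entries $a_{ij}=a_{ji}=-2$. For every sufficiently large prime $p$, there is a restricted dominant weight $\ld$ with $\ch L(\ld)\ne\ch L_\zeta(\ld)$.
\end{cor}

\begin{proof}
Extend the weight of the Main Theorem by zero on the other simple coroots. In both settings, the weight spaces for $\ld-\ZZ_{\ge0}\af_i-\ZZ_{\ge0}\af_j$ form the simple module of the subalgebra of type $\widetilde A_1$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:adm}(a) also determines $\ch L(\ld)$ in all depths less than that of $\mu$: it is given there by the series \eqref{eq:X} with $r=3$. We do not determine the exact multiplicity of $L(\mu)$ in the reduction of $L_\zeta(\ld)$, and we have not made the lower bound on $p$ explicit. Affine types of higher rank contain no subdiagram of type $\widetilde A_1$, and our argument does not cover them.
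\end{rmk}

\end{document}
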